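\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title[Vanishing of incomplete Gauss sums]{Vanishing of incomplete Gauss sums
and proof of the plateau conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
All vanishing incomplete quadratic Gauss sums are determined, for every modulus
and every length. The conjecture of Chamizo, Raboso and Santill\'an on plateaux
of probability in an expanded quantum well follows.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{CRS} F.~Chamizo, D.~Raboso and O.~Santill\'an related a phenomenon
observed by C.~Aslangul \cite{Aslangul} to the vanishing of incomplete Gauss
sums. A particle is in the $K$-th eigenstate of the infinite well $[0,1]$, and
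the well is suddenly expanded to $[0,\Lambda]$. The wave function $\Psi$ then
evolves periodically, with the period $T$ of the new ground state. At some
rational multiples of $T$ the density $|\Psi|^2$ has a \emph{plateau}, that is,
a maximal interval of positive length on which it is constant. Let the time be
$aT/b$ with $(a,b)=1$, and let $q$ be the denominator of $2a/b$. The case
$\Lambda\ge q$ is elementary. For rational $\Lambda$ with $1<\Lambda<q$,
Conjecture~6.2 of \cite{CRS} asserts that a plateau exists exactly when
$2K\Lambda$ is an odd integer, and that it is then unique.

The existence of a plateau for odd $2K\Lambda$, and the whole conjecture for
prime $b$, were proved in \cite{CRS}. Recently A.~Pulido Iniesta \cite{Pulido}
took up the underlying arithmetic question: when does a sum of the terms
$e((An^2+Bn)/Q)$ over consecutive integers $n$ vanish? Here $e(x)=e^{2\pi\ii x}$
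and $(A,B,Q)=1$. Using the structure of linear relations between roots of unity
\cite{Mann,LamLeung}, he showed that for $(A,Q)=1$ the sum never vanishes if $Q$
is odd, or if $Q$ and $B+Q/2$ are even. For $(A,Q)>1$ he answered the question
when the largest divisor of $Q$ prime to $(A,Q)$ is squarefree. He deduced the
conjecture for squarefree $b$, and excluded plateaux in some further cases,
among them that of an even integer $2K\Lambda$.

Here we answer the question without any restriction. Let $\alpha,\beta\in\Q$,
$M\in\Z$, $N\ge1$, and put
\begin{equation}\label{sum}
S=\sum_{n=M+1}^{M+N}E_n,\qquad E_n=e(\alpha n^2+\beta n).
\end{equation}
Let $q\ge1$ be the denominator of $2\alpha$. The terms are quasi-periodic:
\begin{equation}\label{mult}
E_{n+q}=wE_n,\qquad w=e(\alpha q^2+\beta q).
\end{equation}
We write $d$ for the order of the root of unity $w$.

\begin{theorem}
The sum \eqref{sum} vanishes if and only if at least one of the following
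conditions holds:
\begin{itemize}
\item[(i)] $d>1$ and $dq$ divides $N$;
\item[(ii)] $N$ is even and the two middle terms of the sum are opposite, that
is, $\alpha(2M+N+1)+\beta\in\frac12+\Z$.
\end{itemize}
\end{theorem}

In the first case the sum contains a vanishing geometric progression as a
factor. In the second case all the terms cancel in pairs. So the Theorem says
that there are no other zeros, not even for small moduli.

For example, let $(A,Q)=1$. For odd $Q$ one has $q=Q$, $w=1$, and for even $Q$
one has $q=Q/2$, $w=(-1)^{B+Q/2}$. Hence
\[
\sum_{n=M+1}^{M+N}e\Bigl(\frac{An^2+Bn}Q\Bigr)=0
\]
if and only if $Q$ is even, $B+Q/2$ is odd, and either $Q\mid N$ or
$A(2M+N+1)+B\equiv Q/2\pmod Q$. The sums occurring in the expanded well are too
short to satisfy (i), and this leads to the following result.

\begin{corollary}
The conjecture of Chamizo, Raboso and Santill\'an is true for every denominator
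$b$. That is, for rational $\Lambda$ with $1<\Lambda<q$, the density at time
$aT/b$ has exactly one plateau if $2K\Lambda$ is an odd integer, and none
otherwise.
\end{corollary}

The proof of the Theorem occupies Section~2. A Galois conjugation, of a kind
already used in \cite{CRS}, and an induction reduce it to the case $2\alpha=1/q$,
$w=e(1/d)$. The partial sums then form spirals like those studied by Lehmer
\cite{Lehmer}. An integral representation shows that these spirals lie in discs
which either coincide or have disjoint interiors, and that along each spiral arm
the distance to the centre is strictly monotone. The Corollary is deduced in
Section~3.

\section{Proof of the Theorem}

Let $C=e^{\pi\ii/4}\R$ and $\bar C=e^{-\pi\ii/4}\R$. These lines and their
translates are oriented by increasing real part. For a positive integer $q$,
consider the even entire function
\begin{equation}\label{mordell}
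H(s)=\int_C\frac{e^{\pi\ii q(z-\ii s/q)^2}}{2\cosh\pi z}\,dz
=e^{-\pi\ii s^2/q}\int_C\frac{e^{\pi\ii qz^2+2\pi sz}}{2\cosh\pi z}\,dz .
\end{equation}
Up to normalization, this is Mordell's integral \cite{Mordell}.

\begin{lemma}\label{mono}
The function $|H(s)|$ is strictly increasing on $[0,q/2]$, and $H(q/2)=1/2$.
\end{lemma}

\begin{proof}
The substitution $z=t+\ii/2$ gives
\[
H(q/2)=\int_{C-\ii/2}\frac{e^{\pi\ii qt^2}}{2\ii\sinh\pi t}\,dt .
\]
The integrand is odd, so its integral along $C+\ii/2$ equals $-H(q/2)$. The only
pole between the two lines is $t=0$, with residue $1/(2\pi\ii)$. Thus
$2H(q/2)=1$.

Now let $s$ be real with $|s|<1/2$. In the two sectors of angle $\pi/4$ between
$C$ and $\R$ we have $|e^{\pi\ii qz^2}|\le1$, while $e^{2\pi sz}/\cosh\pi z$
decays exponentially. So $C$ can be replaced by $\R$ in \eqref{mordell}, and the
integral converges absolutely. Multiplying it by its complex conjugate and
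putting $u=x+y$, $v=x-y$, we get
\begin{align*}
|H(s)|^2&=\iint_{\R^2}
\frac{e^{\pi\ii q(x^2-y^2)+2\pi s(x+y)}}{4\cosh\pi x\,\cosh\pi y}\,dx\,dy\\
&=\frac14\int_\R du\;e^{2\pi su}\int_\R
\frac{e^{\pi\ii quv}}{\cosh\pi u+\cosh\pi v}\,dv .
\end{align*}
For real $u,\lambda\ne0$, moving the contour by $2\ii$ across the poles
$v=\ii\pm u$ gives the classical formula
\[
\int_\R\frac{e^{\pi\ii\lambda v}}{\cosh\pi u+\cosh\pi v}\,dv
=\frac{2\sin\pi\lambda u}{\sinh\pi u\,\sinh\pi\lambda}.
\]
Taking $\lambda=qu$, we obtain
\begin{equation}\label{square}
|H(s)|^2=\int_0^\infty
\frac{\sin(\pi qu^2)\cosh(2\pi su)}{\sinh\pi u\,\sinh\pi qu}\,du .
\end{equation}
The left side is the restriction of the entire function
$H(s)\overline{H(\bar s)}$. The right side is holomorphic in the strip
$|\Re s|<(q+1)/2$. Therefore \eqref{square} holds for all real $s$ in this strip.

Let $0<s\le q/2$. Differentiating \eqref{square} and putting $t=u^2$, we find
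\[
\frac{d}{ds}|H(s)|^2=\pi\int_0^\infty\sin(\pi qt)\,g(\sqrt t)\,dt,
\qquad
g(u)=\frac{\sinh2\pi su}{\sinh\pi qu}\cdot\frac1{\sinh\pi u}.
\]
The first factor of $g$ is positive. It is also non-increasing on $(0,\infty)$,
because $2s\le q$ and $x\coth x$ is increasing. The second factor is positive
and strictly decreasing. Hence $g$ is strictly decreasing, and the integral over
each period $[2k/q,(2k+2)/q]$, $k\ge0$, of the sine is positive. So the
derivative is positive.
\end{proof}

The next lemma is an exact form of the reciprocity law for incomplete Gauss
sums. Formulas of this kind are known, see \cite{Mordell,FK,Kuznetsov}. We derive
the version we need by the method applied to torus knot invariants in \cite{KT}:
each term is written as a Gaussian integral, the summation is done under the
integral sign, and the contour is moved across the poles.

For $\xi\in\R$, the terms $e(x^2/2q)$ with $x\in\xi+\Z$ are multiplied by
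$w=e(\xi+q/2)$ under the shift $x\mapsto x+q$. Define points $c_j$, $j\in\Z$, by
\[
c_0=0,\qquad c_j-c_{j-1}=w^j .
\]

\begin{lemma}\label{rep}
There is a function $F$ on $\xi+\frac12+\Z$ such that for any $y<y'$ in this set
\begin{equation}\label{tele}
\sum_{\substack{x\in\xi+\Z\\ y<x<y'}}e\Bigl(\frac{x^2}{2q}\Bigr)
=e^{\pi\ii/4}\sqrt q\,\bigl(F(y')-F(y)\bigr),
\end{equation}
and such that for every integer $j$
\begin{equation}\label{disc}
F(y)=c_j-(-1)^j\,e\Bigl(\frac{y^2}{2q}\Bigr)\,
H\bigl(y-q(j+\tfrac12)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
I_j(y)=\int_{j+\frac12+\bar C}
\frac{e^{-\pi\ii qz^2}e(yz)}{2\ii\sin\pi z}\,dz,\qquad F=I_0 .
\]
Formula \eqref{tele} follows from the two identities
\begin{gather*}
e\Bigl(\frac{x^2}{2q}\Bigr)
=e^{\pi\ii/4}\sqrt q\int_{\frac12+\bar C}e^{-\pi\ii qz^2}e(xz)\,dz,\\
\sum_{\substack{x\in\xi+\Z\\ y<x<y'}}e(xz)=\frac{e(y'z)-e(yz)}{2\ii\sin\pi z}.
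\end{gather*}
Between the contours of $I_{j-1}$ and $I_j$ the integrand has Gaussian decay and
a single pole, at $z=j$. Since $y+\frac12\in\xi+\Z$ and $j^2\equiv-j\pmod2$, the
residue theorem gives
\[
I_{j-1}(y)-I_j(y)=(-1)^je^{-\pi\ii qj^2}e(yj)=w^j .
\]
Thus $F(y)=c_j+I_j(y)$ for all $j\in\Z$. In $I_j$ substitute
$z=j+\frac12-\ii t$ with $t\in C$, and write $s=y-q(j+\frac12)$. Then
$\sin\pi z=(-1)^j\cosh\pi t$ and
\[
-\pi\ii qz^2+2\pi\ii yz=\pi\ii y^2/q+\pi\ii q(t-\ii s/q)^2 .
\]
Hence $I_j(y)=-(-1)^je(y^2/2q)H(s)$, which proves \eqref{disc}.
\end{proof}

\begin{lemma}\label{model}
Suppose that $w=e(1/d)$ for an integer $d\ge1$, and that the sum \eqref{tele},
which has $N=y'-y$ terms, vanishes. Then either $d>1$ and $dq\mid N$, or $N$ is
even and the two middle terms are opposite.
\end{lemma}

\begin{proof}
For $d=1$ we have $c_j=j$, and for $d>1$
\[
|c_j-c_k|=\frac{|\sin(\pi(j-k)/d)|}{\sin(\pi/d)} .
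\]
So any two of the points $c_j$ either coincide or are at distance at least $1$.
Choose integers $j,k$ such that
\[
s=y-q(j+\tfrac12),\qquad s'=y'-q(k+\tfrac12)
\]
lie in $[-q/2,q/2]$. By assumption $F(y)=F(y')$; call this point $P$.
Lemmas~\ref{mono} and~\ref{rep} give
\[
|P-c_j|=|H(s)|\le\tfrac12,\qquad |P-c_k|=|H(s')|\le\tfrac12 .
\]

We can arrange that $c_j=c_k$. Indeed, if $c_j\ne c_k$, then both inequalities
are equalities, $P$ is the midpoint of $c_j$ and $c_k$, and $s=\pm q/2$. In this
case $j\pm1$ is another admissible choice of $j$, with $-s$ in place of $s$. So
$P$ is at distance $1/2$ from both $c_j$ and $c_{j\pm1}$. These two points are at
distance $1$, so $P$ is their midpoint too. Therefore $c_{j\pm1}=c_k$, and we
replace $j$ by $j\pm1$.

Now $|H(s)|=|H(s')|$, and Lemma~\ref{mono} gives $s'=\pm s$.

If $s'=s$, then $N=q(k-j)$, so that $k>j$ and $w^{j+1}+\dots+w^k=c_k-c_j=0$. This
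means that $d>1$ and $d\mid k-j$, which is the first alternative.

If $s'=-s\ne0$, then $H(s')=H(s)\ne0$, and $y+y'=qm$ with $m=j+k+1$. By
\eqref{disc}, the equality $F(y)=F(y')$ becomes
\[
1=(-1)^{j+k}\,e\Bigl(\frac{y'^2-y^2}{2q}\Bigr)=(-1)^{m-1+Nm}.
\]
So $m(N+1)$ is odd, that is, $m$ is odd and $N$ is even. The middle terms
correspond to $x=(qm\pm1)/2$, and their ratio is $e(m/2)=-1$.
\end{proof}

\begin{proof}[Proof of the Theorem]
If (i) holds, then by \eqref{mult} the sum $S$ has the factor
$1+w+\dots+w^{N/q-1}=0$. If (ii) holds, then $D=2M+N+1$ is odd and
\[
E_{D-n}/E_n=e\bigl((D-2n)(\alpha D+\beta)\bigr)=-1,
\]
so the terms cancel in pairs.

Conversely, let $S=0$. We argue by induction on $q$. Write
\[
E_n=\eta^n\zeta^{n(n-1)/2},\qquad \eta=e(\alpha+\beta),\quad\zeta=e(2\alpha).
\]
Then $\zeta$ has order $q$, and $w=E_q$ satisfies $w^2=\eta^{2q}$. Let $L$ be the
least common multiple of the orders of $\eta$ and $\zeta$. It is divisible by $q$
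and by $d$. For $(k,L)=1$, let $\sigma_k$ be the automorphism of $\Q(e(1/L))$
which raises the $L$-th roots of unity to the power $k$. It transforms $S$ into
the sum with coefficients $k\alpha,k\beta$. It preserves $q$, $d$, the equality
$S=0$, and each of the conditions (i) and (ii).

\smallskip
\emph{Case 1: $(d,q)\le2$.} This case includes $q=1$. The conditions
$\zeta^k=e(1/q)$ and $w^k=e(1/d)$ prescribe invertible residues of $k$ modulo $q$
and modulo $d$. They are compatible, since for $(d,q)=2$ both residues are odd,
and a solution can be chosen prime to $L$. After applying $\sigma_k$ we may
assume that $\zeta=e(1/q)$ and $w=e(1/d)$. Then $E_n$ is a constant multiple of
$e((n+\xi)^2/2q)$ for some $\xi\in\Q$, and $w=e(\xi+q/2)$. Lemma~\ref{model}
gives (i) or (ii).

\smallskip
\emph{Case 2: $(d,q)>2$.} We shall prove (i) by splitting the sum into residue
classes. This is a standard device for sums of roots of unity \cite{Mann}; a
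related reduction appears in \cite{Pulido}. Let $p$ be an odd prime dividing
$(d,q)$ if there is one. Otherwise $4\mid(d,q)$, and we take $p=2$. In both
cases $p$ divides $q$ and the order of $w^2$. Denote the $p$-adic valuation by
$v_p$.

For any integer $l$, the $q$-th power of $\eta^2\zeta^l$ is $w^2$. So the order
of $\eta^2\zeta^l$ has $p$-adic valuation greater than $v_p(q)$. Taking $l=0$,
we see that the order of $\eta$ has valuation $v_p(L)>v_p(q)\ge1$. Moreover, since
$(E_{n+m}/E_n)^2=(\eta^2\zeta^{2n+m-1})^m$, for all $n\in\Z$ and $m\ge1$ we have
\begin{equation}\label{val}
E_{n+m}=\pm E_n\quad\Longrightarrow\quad v_p(m)>v_p(q).
\end{equation}

The number $L/p$ is divisible by $q$ and by every prime factor of $L$. Hence
$\sigma=\sigma_{1+L/p}$ is defined and fixes $\zeta$. It multiplies $\eta$ by
$\varepsilon=\eta^{L/p}$, which is a primitive $p$-th root of unity. Since
$p\mid q$, the number $\varepsilon$ is a power of $\zeta$ and is fixed by
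$\sigma$. Applying the powers of $\sigma$ to $S=0$, we get
\[
\sum_{n=M+1}^{M+N}\varepsilon^{ln}E_n=0,\qquad 0\le l<p .
\]
Consequently, for each residue $r$ modulo $p$, the sum $S_r$ of those terms of
$S$ with $n\equiv r\pmod p$ vanishes. Let $N_r$ be the number of these terms.

Suppose that $N_r>0$. Up to the factor $E_r$, the sum $S_r$ has the form
\eqref{sum} with $p^2\alpha$ in place of $\alpha$. The denominator of
$2p^2\alpha$ is less than $q$, so $S_r$ satisfies (i) or (ii) by induction.
Condition (ii) would give $E_{n+p}=-E_n$ for some $n$, contradicting
\eqref{val}. So $S_r$ satisfies (i), and therefore
\[
E_{n+m}=E_n\quad\text{for all }n\equiv r\!\!\pmod p,\qquad\text{where }m=pN_r .
\]
Comparing this relation for $n$ and for $n+p$, we get $\zeta^{pm}=1$, that is,
$q\mid pm$. By \eqref{val} also $v_p(m)>v_p(q)$, and so $q\mid m$. Now
\eqref{mult} gives $w^{m/q}=1$, that is, $dq\mid pN_r$.

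The last divisibility also holds if $N_r=0$. Thus all the $N_r$ are multiples of
the integer $dq/p>1$. They differ from each other by at most $1$, so they are
equal. Hence $N=pN_r$ is divisible by $dq$, and (i) holds.
\end{proof}

\section{Proof of the Corollary}

We use the criterion \cite[Proposition 3.2]{CRS}. With the bar denoting the
inverse modulo $b$, put
\[
\gamma(k)=
\begin{cases}
e(\overline{4a}\,k^2/b)&\text{if $b$ is odd},\\
e(\bar ak^2/4b)&\text{if $b$ and $k+b/2$ are even},\\
0&\text{otherwise}.
\end{cases}
\]
Let $\lambda=K\Lambda$. The criterion says that for all but finitely many
$x\in(0,1/2)$, the continuous function $|\Psi(2\Lambda x,aT/b)|^2$ is constant
near $x$ if and only if one of the two sums
\[
S_\pm=\sum_{\substack{k\in\Z\\ |k-bx|\le b/2\Lambda}}
\gamma(k)\,e(\pm\lambda k/b)
\]
vanishes.

The two parities of $b$ can be treated together. For odd $b$ we have $q=b$, and
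we put $\nu=2\cdot\overline{4a}$. For even $b$ we have $q=b/2$, and we put
$\nu=\bar a$. In both cases $(\nu,q)=1$. With $n=qk/b$, $y=qx\in(0,q/2)$ and
$\ell=q/\Lambda$, the sums become
\[
S_\pm=\sum_{n\in J(y)}e\Bigl(\frac{\nu n^2\pm2\lambda n}{2q}\Bigr),\qquad
J(y)=\Bigl\{n\in\frac{\nu q}2+\Z:\ |n-y|\le\frac\ell2\Bigr\}.
\]
After a shift of $n$, and up to a non-zero factor, they have the form
\eqref{sum} with $2\alpha=\nu/q$. Since $1<\ell<q$, the set $J(y)$ has at least
one and at most $q$ elements. So condition (i) cannot hold.

Let $\mu(y)$ be the mean of the smallest and the largest element of $J(y)$, and
put $X=(\nu q+1)/2+\Z$. The number of terms is even exactly when $\mu(y)\in X$.
The Theorem now gives
\begin{equation}\label{crit}
S_\pm=0\quad\Longleftrightarrow\quad
\mu(y)\in X\ \text{ and }\ \nu\mu(y)\pm\lambda-q/2\in q\Z .
\end{equation}
For $m\in X$, the integer $2\nu m-q$ is congruent to $\nu q+\nu+q$ modulo $2$. It
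is odd, because $\nu$ and $q$ are not both even. So the right side of
\eqref{crit} forces $2\lambda$ to be an odd integer. In every other case there
is no plateau.

Let $2\lambda$ be odd. As $m$ runs over $X$ modulo $q$, the integer
$\nu m+\lambda-q/2$ takes each residue modulo $q$ once. Let $m_0$ give the zero
residue. Since $X=-X$, the right side of \eqref{crit} says that
$\mu(y)\in\pm m_0+q\Z$.

The function $\mu$ is defined on all of $\R$ and is non-decreasing. It satisfies
$\mu(y+1)=\mu(y)+1$, and $\mu(2m-y)=2m-\mu(y)$ for $m\in X$. Hence, for $m\in X$,
the set $\mu^{-1}(m)$ is an interval centred at $m$, whose radius $\rho$ does not
depend on $m$. The number $\ell=2Kq/(2\lambda)$ is not an odd integer, so the
points $m\pm\ell/2$ do not belong to $\nu q/2+\Z$. Thus $J(y)=J(m)$ for $y$ near
$m$, and $\rho>0$.

The map $y\mapsto\operatorname{dist}(y,q\Z)$ is $1$-Lipschitz, fixes $[0,q/2]$
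pointwise, and sends the whole set $\pm m_0+q\Z$ to a single point $m_1$ of that
set. Therefore, for all but finitely many $y\in(0,q/2)$, the density is constant
near $y$ if and only if $|y-m_1|<\rho$. This inequality defines one non-empty
open subinterval of $(0,q/2)$. By continuity, its closure is a plateau, and there
is no other.\qed

\end{document}
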